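\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\ext}{Ext}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title[The algebraic Bredon--L\"offler conjecture]{The algebraic Bredon--L\"offler conjecture\\ away from the vanishing line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ be a nonzero class in the cohomology of the mod $2$ Steenrod algebra, in stem $n>0$ and filtration $s$. The algebraic Bredon--L\"offler conjecture predicts that the root invariant of $x$ lies in a stem no greater than $3n$. We prove this for all large $n$ whenever $2s\le n-n^{1-\varepsilon}$, where $\varepsilon=1/2000$. This leaves out only a thin strip along the Adams vanishing line, and on that strip we obtain the bound $3n+n^{1-\varepsilon}$. The constant $3$ is optimal. The same bounds hold for the filtered root invariants of homotopy classes in the classical Adams spectral sequence.
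\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mahowald's root invariant \cite{Mahowald}, \cite{MR} assigns to each nonzero element $\alpha$ of the $2$-primary stable stems a coset $R(\alpha)$ in a higher stem. The first thing one wants to know about this coset is its stem $\abs{R(\alpha)}$. Jones \cite{Jones} showed that $\abs{R(\alpha)}\ge 2\abs{\alpha}$. In the other direction it is conjectured that
$$ \abs{R(\alpha)}\le 3\abs{\alpha} \qquad \text{if } \abs{\alpha}>0. $$
This form of the conjecture is due to Mahowald and Ravenel. Bruner and Greenlees \cite{BG} showed that it is equivalent to a conjecture of Bredon and L\"offler on the fixed points of $\ZZ/2$-equivariant maps between spheres (see also \cite[Conjecture 1.29]{HLSX}).

The number $3$ has a chromatic explanation. Root invariants are expected to turn $v_m$-periodic families into $v_{m+1}$-periodic families \cite{MR2}, and for $m\ge1$ the ratio $\abs{v_{m+1}}/\abs{v_m}$ is at most $3$, with equality only for $m=1$. Behrens \cite{Behrens} gives computational evidence for this change of periodicity, and Shick \cite{Shick}, \cite{Shick2} studies it in $\ext$. The conjecture, however, concerns every element, periodic or not.

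There is also an algebraic root invariant $R_{alg}$, defined on the $E_2$-term of the Adams spectral sequence. In Behrens's theory it is the first of the filtered root invariants which approximate $R(\alpha)$. The \emph{algebraic Bredon--L\"offler conjecture} of \cite{BG} asserts that
$$ \abs{R_{alg}(x)}\le 3n \qquad \text{for } 0\ne x\in\ext_A^{s,n+s}(\FF_2,\FF_2),\quad n>0. $$
Bruner and Greenlees verified it by machine in a range, and Bruner \cite{Bruner} proved a weakened form.

We shall prove that, with $\varepsilon=1/2000$ and for all sufficiently large $n$,
$$ \abs{R_{alg}(x)}\le 3n-\tfrac16\,(n-2s-n^{1-\varepsilon}). $$
By Adams's vanishing theorem $n-2s\ge-3$. So in large stems the conjecture holds for every class outside a strip of sublinear width along the vanishing line, and it holds for all classes up to a sublinear error. The ratio $\abs{R_{alg}(x)}/n$ can approach $3$ only along the $v_1$-periodic edge of the chart, as the chromatic picture suggests, and there it does.

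This falls short of the whole conjecture. Inside the strip we do not remove the error term, and our threshold for $n$ is effective but enormous. Nor do we prove the homotopy conjecture, since a nonzero class in the $E_2$-term for a stunted projective space may be hit by an Adams differential.

To bound a root invariant from above, one must show that a class is nonzero in the $\ext$ of a stunted projective space. We do so with an explicit linear functional on the cobar complex. There are two natural ways to retract the cobar complex of the Tate spectrum onto that of the sphere. The first gives a good enough estimate on all the generators $\zeta_q$ of the dual Steenrod algebra except $\zeta_1$, where it gives the ratio $4$. The second gives the ratio $2$ throughout, but it takes values in the perfection of the dual Steenrod algebra, where many classes die. We use the first on the low binary digits of an exponent and the second on the high ones. A count of carries shows that fractional powers then do no harm. The small powers of $\zeta_1$ which remain are controlled by the relation $h_l^4=0$ and by the vanishing theorem.

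Several ingredients have earlier sources. The change of coordinates in Section~\ref{sec:model} is a cochain form of the Singer construction \cite{Singer}, \cite{AGM}. Relation (\ref{eq:tau}) is that of the $\ZZ/2$-equivariant dual Steenrod algebra \cite{HK} with the Euler class set to $1$ (compare \cite{DI}). The action (\ref{eq:action}) is the adjoint of an additive power series, as in \cite{Poonen}. For the perfection of the dual Steenrod algebra see \cite{Palmieri}.

In Section~\ref{sec:defs} we recall the algebraic root invariant, and in Section~\ref{sec:results} we state our results. Section~\ref{sec:model} replaces the cobar complex of the Tate spectrum by a polynomial model. The retraction is constructed in Section~\ref{sec:retraction} and estimated in Section~\ref{sec:estimates}. In Section~\ref{sec:light} we show that every class is detected on words containing few small powers of $\zeta_1$. The main theorems are proved in Section~\ref{sec:proofs}.

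\begin{conventions}
We work at the prime $2$. The dual Steenrod algebra is $A_*=\FF_2[\zeta_1,\zeta_2,\ldots]$, with $\zeta_0=1$, $\abs{\zeta_q}=2^q-1$ and $\Delta\zeta_q=\sum\zeta_i\otimes\zeta_{q-i}^{2^i}$. It represents the group $G$ of series $g=\sum\zeta_qF^q$, multiplied by the rule $Fa=a^2F$. Comodules are graded left $A_*$-comodules. We write $\ext(N)$ for $\ext_{A_*}(\FF_2,N)$, and $\ext$ for $\ext(\FF_2)$.

We use two theorems of Adams. The first is that $h_l^4=0$ in $\ext$ for $l\ge1$, which follows from $h_l^3=h_{l-1}^2h_{l+1}$ and $h_lh_{l+1}=0$ \cite{Adams60}. The second is the vanishing theorem \cite{Adams66}, applied to the $A(0)$-free comodule $\br{H}=H_*(H\ZZ)/\FF_2$:
\begin{equation}\label{eq:vanishing}
\ext^{s,t}(\br{H})=0\qquad\text{if } t<3s.
\end{equation}
It implies that $\ext^{s,t}=0$ if $0<t-s<2s-3$.
\end{conventions}

\section{The algebraic root invariant}\label{sec:defs}

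Let $\Omega^s=A_*^{\otimes s}$ be the unreduced cobar complex, regarded as the ring of functions of $(g_1,\ldots,g_s)\in G^s$. Here and in the other cosimplicial objects below, the differential $\delta$ is the sum of the cofaces $\delta^i$. A \emph{word} is a tensor $\omega=[\omega_1|\cdots|\omega_s]$ of monomials. It is \emph{reduced} if no entry is $1$. The reduced words span a subcomplex which computes $\ext$, and the other words span an acyclic subcomplex.

Let $P_{-k}$ be the stunted projective spectrum with one cell in each dimension $\ge-k$. Then
$$ H_*(\Sigma P_{-k})=\FF_2[y^{\pm1}]/y^k\FF_2[y],\qquad\abs{y}=-1, $$
with coaction induced by $y\mapsto\sum\zeta_q\otimes y^{2^q}$. The element $1$ defines a map $\ext\to\ext(H_*\Sigma P_{-k})$.

\begin{defn}[{\it Algebraic root invariant}]
For $0\ne x\in\ext^{s,t}$, let $k(x)$ be the largest $k$ such that $x$ maps to zero in $\ext(H_*\Sigma P_{-k})$. It is finite by \cite{LDMA}. The image of $x$ in $\ext(H_*\Sigma P_{-k(x)-1})$ lifts to the bottom cell, and $R_{alg}(x)\subseteq\ext^{s,t+k(x)}$ is the coset of lifts. Its stem is
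$$ \abs{R_{alg}(x)}=t-s+k(x). $$
\end{defn}

We assemble the cobar complexes of the $H_*\Sigma P_{-k}$ into the \emph{Tate cobar complex} $\widehat\Omega^s=A_*^{\otimes s}((y))$. In this complex we denote the group variables by $f_i=\sum a_{q,i}F^q$. The last coface substitutes $f_{s+1}(y)=\sum a_{q,s+1}y^{2^q}$ for $y$. The \emph{order} of an element of $\widehat\Omega^s$ is the least exponent of $y$ occurring in it. Thus $k(x)\ge k$ if and only if $x$ is cohomologous in $\widehat\Omega$ to a cocycle of order at least $k$. Taking cup products gives
\begin{equation}\label{eq:product}
k(xx')\ge k(x)+k(x')\qquad\text{if } xx'\ne0.
\end{equation}

\section{Statement of results}\label{sec:results}

Throughout this section $x$ is a nonzero element of $\ext^{s,t}$ in a stem $n=t-s>0$. We put $d=n-2s$, so that $d\ge-3$, and $\varepsilon=1/2000$.

\begin{thm}[{\it The Bredon--L\"offler bound}]\label{thmA}
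There is an $n_0$ such that, whenever $n\ge n_0$,
$$ \abs{R_{alg}(x)}\le3n-\tfrac16\,(d-n^{1-\varepsilon}). $$
In particular, for $n\ge n_0$ the following hold.
\begin{enumerate}
\item If $2s\le n-n^{1-\varepsilon}$, then $\abs{R_{alg}(x)}\le3n$.
\item In every filtration, $\abs{R_{alg}(x)}\le3n+n^{1-\varepsilon}$.
\end{enumerate}
\end{thm}

Further from the vanishing line the next bound is stronger. For $s\le n/5$ it gives $(14/5+o(1))n$.

\begin{thm}[{\it Dependence on the filtration}]\label{thmB}
Uniformly in $s$, as $n\to\infty$,
$$ \abs{R_{alg}(x)}\le\tfrac83n+\tfrac23s+O\Bigl(\frac{n\log\log n}{\log n}\Bigr). $$
\end{thm}

\begin{cor}[{\it Sharpness}]\label{corA}
The upper limit of $\abs{R_{alg}(x)}/n$ as $n\to\infty$ is exactly $3$.
\end{cor}

\begin{cor}[{\it Relationship to filtered root invariants}]\label{corB}
Let $\alpha\in\pi_n(S^0)$ be nonzero, of Adams filtration $s$. The stem of every nontrivial $H\FF_2$-filtered root invariant of $\alpha$, in the sense of \cite{Behrens}, satisfies the bounds of Theorems~\ref{thmA} and~\ref{thmB}. So does $\abs{R(\alpha)}$, if an element of $R(\alpha)$ is detected by one of these filtered root invariants.
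\end{cor}

All of these come from one estimate with a free parameter. Fix a power of two $L=2^r$ with $16\le L\le t$. For real $u$, let $\rho(u)$ be the number of powers of two in the interval $[L,2u]$, and put $\rho=\rho(t)$. Note that $\rho\ge2$.

\begin{thm}[{\it The main estimate}]\label{thmC}
If $4(d+3)/L+66\rho\le r$, then
$$ \abs{R_{alg}(x)}\le3n-\tfrac13d+13L\rho. $$
\end{thm}

The numbers $t$, $L$, $r$ and $\rho$ keep these meanings in Sections~\ref{sec:retraction}--\ref{sec:light}.

\section{A polynomial model for the Tate cobar complex}\label{sec:model}

Let
$$ C^s=\FF_2[w_0,\ldots,w_s]\otimes\Omega^s,\qquad\abs{w_i}=1. $$
This is a cosimplicial ring, in which $\delta^i$ omits the variable $w_i$ and acts as usual on $\Omega$. The first factor has the cohomology of a point. Hence setting every $w_i$ to zero is a quasi-isomorphism $C\to\Omega$.

Write $g_i=\sum\zeta_{q,i}F^q$ for the group variables of $C^s$, let $\phi_w=1+wF$, and put
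$$ f_i=\phi_{w_{i-1}}^{-1}\,g_i\,\phi_{w_i}=\sum_qa_{q,i}F^q. $$
The $w_i$ and $a_{q,i}$ form a second system of polynomial generators of $C^s$. The conjugating factors cancel in $f_if_{i+1}$, so the cofaces have the same form in both systems. There is therefore a map of cosimplicial rings
$$ \iota:C\to\widehat\Omega $$
which preserves the $a_{q,i}$ and sends $w_i$ to $1/y_i$, where $y_s=y$ and $y_{i-1}=f_i(y_i)$.

A cocycle $x\in\Omega^s$ gives two cocycles $x(g)$ and $x(f)$ in $C^s$. They agree when the $w_i$ vanish, so they are cohomologous. Thus
\begin{equation}\label{eq:cohomologous}
\iota(x(g))\text{ is cohomologous to }x\text{ in }\widehat\Omega.
\end{equation}

We next describe the order filtration in terms of the $g_i$. Fix $i$, drop it from the notation, and write $w'=w_{i-1}$ and $w=w_i$. Define $\tau=\sum\tau_qF^q$ by $(1+F)\tau=w'g+w$. Explicitly,
\begin{equation}\label{eq:tau}
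\tau_0=w'+w,\qquad\tau_q=\tau_{q-1}^2+w'\zeta_q.
\end{equation}
So $\abs{\tau_q}=2^q$, and
\begin{equation}\label{eq:tausum}
\tau_q=\tau_0^{2^q}+\sum_{0\le l<q}(w'\zeta_{q-l})^{2^l}.
\end{equation}

\begin{lem}\label{lem:leading}
The terms of lowest order in $\iota(w_i)$, $\iota(\tau_q)$ and $\iota(\zeta_q)$ are respectively
$$ y^{-1},\qquad a_{q+1}\,y^{2^q-1},\qquad a_q^2\,y^{2^q-1}. $$
\end{lem}

\begin{proof}
The first claim holds because $y_i\equiv y \pmod{y^2}$. We have $w\phi_w=(1+F)w$, and likewise for $w'$. Hence
$$ w'f=(1+F)^{-1}w'g\,\phi_w=\tau\phi_w+w. $$
For $q\ge1$ this says that $w'a_q=\tau_q+\tau_{q-1}w^{2^{q-1}}$. We apply $\iota$, suppressing it from the notation, to get
$$ \tau_qy_i^{2^q}=\tau_{q-1}y_i^{2^{q-1}}+w'a_qy_i^{2^q}. $$
Also $\tau_0y_i=w'y_i+1=w'(y_i+f(y_i))$. By induction,
$$ \tau_qy_i^{2^q}=w'\sum_{m>q}a_my_i^{2^m}. $$
This proves the second claim, and the third follows from $\zeta_q=y_{i-1}(\tau_q+\tau_{q-1}^2)$.
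\end{proof}

\begin{defn}[{\it Standard monomials}]
A \emph{standard monomial} in $C^s$ is a product
$$ \mu=w_0^j\cdot\omega\cdot\prod_{(q,i)\in S}\tau_{q,i}, $$
where $j\ge0$, $\omega$ is a word in the $\zeta_{q,i}$, and $S$ is a finite set of pairs. We write $j(\mu)=j$ and $e(\mu)=\abs{S}$.
\end{defn}

The standard monomials span $C^s$. Indeed $w_i=w_0+\tau_{0,1}+\cdots+\tau_{0,i}$, and (\ref{eq:tau}) rewrites a square $\tau_{q-1}^2$ using fewer factors $\tau$. By Lemma~\ref{lem:leading}, the lowest term of $\iota(\mu)$ is a single monomial, of order
\begin{equation}\label{eq:order}
\abs{\mu}-2j(\mu)-e(\mu).
\end{equation}
Different $\mu$ have different lowest terms. Every monomial in the $a_{q,i}$ and $y^{\pm1}$ of order $\le0$ occurs as a lowest term: the exponents of the $a_{q,i}$ determine $\omega$ and $S$, and the required $j$ is then nonnegative.

\begin{prop}\label{prop:model}
Let $x\in\Omega^s$ be a cocycle of degree $t$ representing a nonzero class, with $s\ge1$. Put $k=k(x)$, and let $M\ge t+k$ be a power of two. Then $w_s^Mx(g)$ is the sum of a coboundary in $C$ and of standard monomials $\mu$ of degree $t+M$ with
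$$ 2(M-j(\mu))-e(\mu)\ge k-t. $$
\end{prop}

\begin{proof}
By (\ref{eq:cohomologous}) there is a $c_1\in\widehat\Omega^{s-1}$ of degree $t$ such that $\iota(x(g))+\delta c_1$ has order $\ge k$. Elements of degree $t$ have order $\ge-t$, and $f_s(y)^{-M}+y^{-M}$ has order $\ge0$. So $\delta(y^{-M}c_1)+y^{-M}\delta c_1$ has order $\ge-t\ge k-M$.

Since $k-M\le0$, we can subtract lowest terms repeatedly to find $c\in C^{s-1}$ such that $\iota(c)+y^{-M}c_1$ has order $\ge k-M$. Then $\iota(w_s^Mx(g)+\delta c)$ has order $\ge k-M$. Expand $w_s^Mx(g)+\delta c$ as a sum of distinct standard monomials. Their lowest terms cannot cancel, so each has order $\ge k-M$. Now apply (\ref{eq:order}).
\end{proof}

\section{Construction of the retraction}\label{sec:retraction}

Let $C_L^s=\FF_2[w_0^L,\ldots,w_s^L]\otimes\Omega^s\subseteq C^s$. We first define an $\Omega^s$-linear map $T:C^s\to C_L^s$. Given exponents $j_0,\ldots,j_s$, put $J_i=\lfloor(j_0+\cdots+j_i)/L\rfloor$ and $J_{-1}=0$, and set
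$$ T(w_0^{j_0}\cdots w_s^{j_s})=\begin{cases}
\prod_iw_i^{L(J_i-J_{i-1})}&\text{if $L$ divides }j_0+\cdots+j_s,\\
0&\text{otherwise.}\end{cases} $$

\begin{lem}\label{lem:T}
The map $T$ preserves degrees, commutes with the cofaces, is $C_L^s$-linear, and fixes $1$. If $u\in\FF_2[w_0,\ldots,w_s]$ is divisible by $\tau_{0,i}$ for all $i$ in some set, then $T(u)$ is divisible in $\FF_2[w_0^L,\ldots,w_s^L]$ by the product of the $\tau_{0,i}^L$ over that set.
\end{lem}

\begin{proof}
The first assertions are immediate from the formula, since a coface inserts an exponent $0$. The formula also shows that $T$ commutes with the identification of $w_{i-1}$ and $w_i$. So if $\tau_{0,i}$ divides $u$, then $w_{i-1}^L+w_i^L=\tau_{0,i}^L$ divides $T(u)$. These elements are distinct primes of $\FF_2[w_0^L,\ldots,w_s^L]$.
\end{proof}

Let $\td{A}_*=\FF_2[\zeta_1^{1/2^\infty},\zeta_2^{1/2^\infty},\ldots]$ be the perfection of $A_*$, and let $\td\Omega$ be its unreduced cobar complex. A word of $\td\Omega$ is \emph{integral} if it lies in $\Omega$. For a variable $b$ of degree $1$, put
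\begin{equation}\label{eq:action}
b\cdot g=\sum_{q\ge0}(b\,\zeta_q)^{1/2^q}.
\end{equation}
In each series we shall meet, the exponents of $b$ are bounded above and are sums of a bounded number of powers $2^l$, $l\in\ZZ$. A real number has only finitely many expressions as a sum of a given number of such powers. So each coefficient of a product, or of a substitution $b\mapsto b\cdot g$, is a finite sum. Formula (\ref{eq:action}) defines a right action, since
$$ (b\cdot g)\cdot g'=\sum_{q,m}\bigl(b\,\zeta_q\,(\zeta'_m)^{2^q}\bigr)^{1/2^{q+m}}=b\cdot(gg'). $$

Fix a power of two $M>2t$. Put $b_0=b$ and $b_i=b_{i-1}\cdot g_i$. For $c\in C_L^s$ of degree $t+M$, substitute $b_i$ for $w_i$, and let $\Pi(c)\in\td\Omega^s$ be the coefficient of $b^M$. It has degree $t$. On elements of $C$ of degree $t+M$ we define
$$ \Theta=\Pi\circ T. $$

\begin{lem}\label{lem:Theta}
The map $\Theta$ commutes with $\delta$, and $\Theta(w_s^Mx(g))=x$ for all $x\in\Omega^s$ of degree $t$.
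\end{lem}

\begin{proof}
The second claim holds because $L$ divides $M$ and the coefficient of $b^M$ in $b_s^M$ is $1$. For the first it suffices to show that $\Pi$ commutes with the cofaces. For $\delta^i$ with $i\ge1$ this holds because (\ref{eq:action}) is an action.

For $\delta^0$ we must check that, for $0\le a\le t+M$, the coefficient of $b^M$ in $(b\cdot g)^a$ is $1$ if $a=M$ and $0$ otherwise. This is clear for $a\le M$. Let $a=M+a'$ with $0<a'\le t$. The exponents in $(b\cdot g)^{a'}$ lie in $(0,a']$, and those in $(b\cdot g)^M$ are either equal to $M$ or at most $M/2$. So every exponent in the product is either greater than $M$ or at most $M/2+t<M$.
\end{proof}

\section{Two estimates for the retraction}\label{sec:estimates}

For a monomial $\omega_i=\zeta_1^{a}\zeta_2^{a'}\cdots$ of $A_*$, put $\psi(\omega_i)=\min(a,2L)$. For an integral word put $\psi(\omega)=\sum_i\psi(\omega_i)$.

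\begin{lem}[{\it The order estimate}]\label{lem:order}
Let $\mu\in C^s$ be a standard monomial of degree $t+M$, and let $\omega$ be a reduced integral word occurring in $\Theta(\mu)$. Then for every index $i_0$,
$$ 2(M-j(\mu))-e(\mu)\le\tfrac23\bigl(t-\abs{\omega_{i_0}}\bigr)-(s-1)+\tfrac43\psi(\omega)+2L\rho. $$
\end{lem}

\begin{proof}
For $q\ge r$, let
$$ \tau'_q=\tau_0^{2^q}+\sum_{r\le l<q}(w'\zeta_{q-l})^{2^l}\in C_L. $$
In particular $\tau'_r=\tau_0^L$. Since $b_i^{2^q}=\sum_{l\le q}(b_{i-1}\zeta_{q-l,i})^{2^l}$, the substitution defining $\Pi$ has the effect
\begin{equation}\label{eq:tauprime}
\tau'_{q,i}\longmapsto\sum_{l<r}(b_{i-1}\zeta_{q-l,i})^{2^l},
\end{equation}
where $l$ may be negative.

Expand $\mu$ using (\ref{eq:tausum}). In each resulting term, a factor $\tau_{q,i}$ of $\mu$ has been replaced by one of the following:
\begin{enumerate}
\item[(a)] $(w_{i-1}\zeta_{q-l,i})^{2^l}$ with $0\le l<\min(q,r)$;
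\item[(b)] $\tau'_{q,i}$, if $q\ge r$;
\item[(c)] $\tau_{0,i}^{2^q}$, if $q<r$.
\end{enumerate}
Apply $T$, which is linear over the $\zeta_{q,i}$ and the $\tau'_{q,i}$. For a given $i$, the factors of type (c) have total degree less than $L$. By Lemma~\ref{lem:T}, for each $i$ which has such a factor we may extract one factor $\tau'_{r,i}$ from the result. The polynomial in the $w_i$ which is left over has degree at most $j(\mu)+\sum2^l$, the sum being over the factors of type (a).

Now apply $\Pi$, using (\ref{eq:tauprime}). In each term, every factor of type (a) and every factor $\tau'$ contributes a monomial $\zeta_{q-l,i}^{2^l}$ with $l<\min(q,r)$. Call these the \emph{marked letters} of the term. There are at most $e(\mu)$ of them. In position $i$ there is at most one for each $q\ne r$, and at most two for $q=r$. The product of the marked letters in position $i$ divides the $i$th entry of the resulting word.

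No exponent of $b$ in any $b_i$ exceeds $1$. So a term which contributes $\omega$ to the coefficient of $b^M$ satisfies $M\le j(\mu)+\sum2^l$, summed over its marked letters. Therefore
$$ 2(M-j(\mu))-e(\mu)\le\sum(2^{l+1}-1). $$
Letters with $l<0$ contribute nothing positive to this sum, and we discard them. Let $\sigma_i$ be the contribution of the remaining letters in position $i$.

If $q-l\ge2$, then $2^{l+1}\le\frac23\abs{\zeta_{q-l}^{2^l}}$. If $q-l=1$, then $2^{l+1}=\frac23\abs{\zeta_1^{2^l}}+\frac43\cdot2^l$. The exponents $2^l$ of this second kind in position $i$ have sum less than $2L$, and hence at most $\psi(\omega_i)$. So if position $i$ has a marked letter, then
$$ \sigma_i\le\tfrac23\abs{\omega_i}-1+\tfrac43\psi(\omega_i). $$
This also holds if it has none, since either $\omega_i=\zeta_1$ or $\abs{\omega_i}\ge2$.

In position $i_0$ we use a different bound. A marked letter contributes less than $\min(2^q,L)$. Its degree is $2^q-2^l\ge2^{q-1}$, so $2^q\le2t$. Hence $\sigma_{i_0}\le L+(\rho+1)L\le2L\rho$. Adding these bounds proves the lemma.
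\end{proof}

\begin{lem}[{\it Fractional exponents}]\label{lem:fraction}
Let $c\in C^s$ have degree $t+M$. If a word $\omega$ occurring in $\Theta(c)$ is not integral, then
$$ \sum_i\rho(\abs{\omega_i})>r. $$
\end{lem}

\begin{proof}
It suffices to treat $\Pi(c)$ for a monomial $c\in C_L^s$. We compute this by eliminating $b_s,b_{s-1},\ldots,b_1$ in turn, and follow one term which produces $\omega$. At each stage, regard the exponent of the current variable as a collection of powers of two.

To eliminate $b_i$, write its exponent in binary. Each digit $2^q$ either stays, or is lowered to some $2^l$ with $l<q$. In the second case the $i$th entry acquires a factor $\zeta_{q-l}^{2^l}$, of degree at least $2^{q-1}$. We then adjoin the digits of the exponent of $w_{i-1}$ in $c$, all of which are at least $L$. Finally we restore binary form by \emph{carries}, each of which replaces two copies of some $2^l$ by $2^{l+1}$.

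Call a power of two \emph{low} if it is less than $L$. There are no low powers at the start, and none at the end, when the exponent is $M$. Their number increases only when a digit $2^q\ge L$ is lowered, and then by at most one. In step $i$ the digits lowered are distinct and satisfy $2^q\le2\abs{\omega_i}$. So the total increase is at most $\sum_i\rho(\abs{\omega_i})$. Each carry of a low power decreases their number by at least one.

If $\omega$ is not integral, then a power $2^l$ with $l<0$ appears at some stage. Fix $m$ with $-1\le m\le r-1$. The collection contains a power $\le2^m$ at that stage, and contains none at the end. The last such power can disappear only through a carry from $2^m$ to $2^{m+1}$. So there are at least $r+1$ carries of low powers, and the lemma follows.
\end{proof}

\section{Detection on light words}\label{sec:light}

Suppose that $t>s$. A reduced word $\omega\in\Omega^s$ of degree $t$ then has an entry different from $\zeta_1$. Let $m(\omega)$ be the degree of the last such entry.

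\begin{defn}[{\it Light words}]
A word $\omega\in\Omega^s$ of degree $t$ is \emph{light} if it is reduced and
$$ \psi(\omega)\le\tfrac12m(\omega)+8L\rho. $$
\end{defn}

\begin{prop}\label{prop:light}
If $t>s$, a cocycle $c\in\Omega^s$ of degree $t$ in which no light word occurs is a coboundary.
\end{prop}

The proof occupies this section. For a bounded below cochain complex $Y$ of comodules, let $\HH^{*,*}(Y)$ denote the hyper-$\ext$ from $\FF_2$ to $Y$. It is a module over $\ext$ and is invariant under quasi-isomorphism. It is computed by the total cobar complex of $Y$, so $\HH^{*,t}(Y)$ depends only on the part of $Y$ in internal degrees $\le t$.

We need two complexes. Let $\partial=(1\otimes Sq^1)\Delta:A_*\to A_*$, and put
$$ E=\bigoplus_{j\ge0}A_*\,e_j,\qquad\partial(a\,e_j)=(\partial a)\,e_{j+1}, $$
where $e_j$ has cohomological and internal degree $j$. This is the periodic resolution of $H_*(H\ZZ)$, so $\br{E}=E/\FF_2e_0$ is quasi-isomorphic to $\br{H}$. A \emph{cell} is a basis element $\gamma=a\,e_j$ of $\br{E}$, with $a$ a monomial and $\abs{a}+j\le t$. There are finitely many cells. Put
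$$ \theta(a\,e_j)=\tfrac12\abs{a}-j. $$
Both $\partial$ and the reduced coaction carry a cell to cells with smaller $\theta$.

Next, identify $\FF_2[z]$ with $\FF_2[\zeta_1]\subseteq A_*$, and let $D_a$ be the Hasse derivative, $D_az^m=\binom{m}{a}z^{m-a}$. The $D_a$ are commuting comodule maps, and $D_a^2=0$ for $a>0$. Put
$$ K=\FF_2[z]\otimes\FF_2[u_0,u_1,\ldots],\qquad\text{with differential }\sum_lu_lD_{2^l}, $$
where $u_l$ is primitive, of cohomological degree $1$ and internal degree $2^l$. As a coalgebra, $\FF_2[z]$ is the tensor product of the exterior coalgebras on the $z^{2^l}$. So $K$ is an injective resolution of $\FF_2$ over $\FF_2[z]$.

Let $X\subseteq K\otimes\br{E}$ be the sum of the $u_0^iK\otimes\gamma$ over all cells $\gamma$ and all $i\ge0$ with $i>\theta(\gamma)$. It is a subcomplex of comodules. Let $Q$ be the quotient of $(K\otimes\br{E})/X$ by the multiples of $u_l^4$, for all $l\ge1$ with $2^l\le t$.

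\begin{lem}\label{lem:injective}
The map $\HH(K\otimes\br{E})\to\HH(Q)$ is injective.
\end{lem}

\begin{proof}
The complex $X$ has a finite filtration whose quotients are the $u_0^iK\otimes a\,e_j$, one for each cell, with $i+j>\abs{a}/2$. Such a quotient is quasi-isomorphic to a copy of $\FF_2$ in cohomological degree $i+j$ and internal degree $i+j+\abs{a}<3(i+j)$. By (\ref{eq:vanishing}) it has no nonzero map to $\br{H}\simeq K\otimes\br{E}$ in the derived category of comodules. Hence neither does $X$. So passing to the quotient by $X$ is injective on $\HH$.

This quotient is free over $\FF_2[u_1,u_2,\ldots]$. We divide by the $u_l^4$ one at a time. It suffices to show that multiplication by $u_l^4$ induces zero on $\HH(Q')$ for each intermediate quotient $Q'$.

Let $N$ have basis $1,v$, with coaction $v\mapsto1\otimes v+\zeta_1^{2^l}\otimes1$. Multiplication by $h_l$ on $\HH(Q')$ is the connecting homomorphism of
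$$ 0\to Q'\to Q'\otimes N\to\Sigma^{2^l}Q'\to0. $$
Each term of $Q'$ is an $\FF_2[z]$-module in comodules. So the sequence is split termwise by the comodule map $p\mapsto p\otimes v+z^{2^l}p\otimes1$. The connecting homomorphism is therefore induced by the commutator of the differential with $z^{2^l}$, which is
$$ u_l+\sum_{m>l}u_mD_{2^m-2^l}. $$
The square of this operator is $u_l^2$ (compare \cite{CI}). Thus $u_l^4$ acts on $\HH(Q')$ as $h_l^4$, which is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
We may assume that $c$ is a sum of reduced words.

\medskip\noindent{\it Step 1: a null-homotopy with coefficients in $E$.}
The reduced cobar complex with coefficients in $A_*$ is contracted, in positive internal degrees, by the operator $\kappa$ which sends $[\omega_1|\cdots|\omega_i]\,1$ to $[\omega_1|\cdots|\omega_{i-1}]\,\omega_i$ and kills terms with a coefficient of positive degree. Put $c_0=c\otimes e_0$ and $c_{j+1}=\partial\kappa c_j$. Since $t>s$, induction gives $\delta c_j=0$ and $\delta\kappa c_j=c_j$. So $\chi=\sum_j\kappa c_j$ has total coboundary $c\otimes e_0$.

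The image $\br\chi$ of $\chi$ with coefficients in $\br{E}$ is thus a cocycle, and the connecting homomorphism sends its class to that of $c$. It suffices to show that $\br\chi$ is a coboundary.

Each term of $\chi$ has the form $\omega'\otimes a\,e_j$, where $\omega=[\omega'|a|\zeta_1|\cdots|\zeta_1]$ is a word of $c$ with $j$ entries after $a$. Here $\abs{a}\le m(\omega)$ and $\psi(a)\le2L$. As $\omega$ is not light,
\begin{equation}\label{eq:heavy}
\psi(\omega')>\theta(a\,e_j)+B,\qquad\text{where }B=8L(\rho-1).
\end{equation}

\medskip\noindent{\it Step 2: reduction to the variable $\zeta_1$.}
Let $I^i=A_*^{\otimes(i+1)}$ be the ring of functions of $(p_0,\ldots,p_i)\in G^{i+1}$, with the diagonal coaction and with cofaces omitting one coordinate. It is an injective resolution of $\FF_2$. For any comodule $N$, the primitives of $I\otimes N$ form the unreduced cobar complex of $N$. Under this identification a cochain $\xi$ corresponds to the function
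$$ \xi(p_0^{-1}p_1,\ldots,p_{i-1}^{-1}p_i)\cdot p_i^{-1}. $$

The elements $z_m=\zeta_1(p_{m-1})+\zeta_1(p_m)=\zeta_1(p_{m-1}^{-1}p_m)$ are primitive. For real $\nu$, let $J(\nu)\subseteq I$ be the ideal generated by the monomials $\prod z_m^{a_m}$ with $\sum\min(a_m,2L)>\nu$. It is a cosimplicial subcomodule, because $a\mapsto\min(a,2L)$ is subadditive. By (\ref{eq:heavy}), $\br\chi$ corresponds to a primitive cocycle in the subcomplex
$$ Y=\bigoplus_\gamma J(\theta(\gamma)+B)\otimes\gamma\subseteq I\otimes\br{E}. $$
The terms of $I\otimes\br{E}$ are injective, so its primitives compute $\HH$. It is therefore enough to prove that $\HH^{*,t}(Y)\to\HH^{*,t}(I\otimes\br{E})$ is zero.

Define $I_0$, $J_0(\nu)$ and $Y_0$ in the same way, with $\FF_2[\zeta_1]$ in place of $A_*$. As cosimplicial vector spaces,
$$ J(\nu)=J_0(\nu)\otimes\FF_2[\zeta_2,\zeta_3,\ldots]^{\otimes(\bullet+1)}, $$
and the second factor has the cohomology of a point. So the inclusions $J_0(\nu)\to J(\nu)$ are quasi-isomorphisms, including $I_0\to I$. Filtering by $\theta$ shows that $Y_0\to Y$ is one too. We may thus replace $Y$ and $I$ by $Y_0$ and $I_0$.

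\medskip\noindent{\it Step 3: comparison with $K$.}
With $z=\zeta_1(p_0)$ we have $I_0^i=\FF_2[z,z_1,\ldots,z_i]$, and this is the unreduced cobar resolution for the coalgebra $\FF_2[z]$. Give that coalgebra a second grading by letting $\ell(z^a)$ be the sum of $\min(2^l,2L)$ over the binary digits $2^l$ of $a$. Put $\ell(u_l)=\min(2^l,2L)$. Then $I_0$ and $K$ are bigraded injective resolutions of $\FF_2$, so there is a quasi-isomorphism $I_0\to K$ of complexes of comodules which preserves both gradings. Since $\ell(z^a)\ge\min(a,2L)$, it carries $J_0(\nu)$ into the span of the monomials with $\ell>\nu$.

Consider a monomial $z^a\prod u_l^{i_l}$ of internal degree $\le t$ with $i_l\le3$ for all $l\ge1$. It satisfies
$$ \ell\le i_0+4\sum_{1\le2^l\le t}\min(2^l,2L)\le i_0+B. $$
If $\ell>\theta(\gamma)+B$, then $i_0>\theta(\gamma)$. This shows that the composite
$$ Y_0\to I_0\otimes\br{E}\to K\otimes\br{E}\to Q $$
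vanishes in internal degrees $\le t$. The second map is a quasi-isomorphism, and the third is injective on $\HH$ by Lemma~\ref{lem:injective}. So the first is zero on $\HH^{*,t}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Represent $x$ by a cocycle in $\Omega^s$. By Proposition~\ref{prop:light}, it is not in the span of the coboundaries and the words which are not light. So there is a linear functional $\varphi$ on the degree $t$ part of $\Omega^s$ which vanishes on that span and has $\varphi(x)=1$. Extend $\varphi$ to $\td\Omega^s$ by zero on the words which are not integral. Let $k=k(x)$, and define $\Theta$ using a power of two $M>2t+k$.

We claim that $\varphi\Theta$ vanishes on coboundaries. Let $\omega$ be a light word, and let $i_0$ be the position of its last entry different from $\zeta_1$. The only entries of degree less than $3$ are $\zeta_1$ and $\zeta_1^2$. Since $d=t-3s$, we get
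$$ \sum_{i\ne i_0}\max(\abs{\omega_i}-3,0)\le d+3-m(\omega)+2\psi(\omega)\le d+3+16L\rho. $$
If $\rho(u)>0$ then $u\ge L/2\ge8$, and so $\rho(u)\le2u/L\le4(u-3)/L$. Hence
$$ \sum_i\rho(\abs{\omega_i})\le4(d+3)/L+65\rho. $$
Suppose that $\omega$ occurs in $\delta\omega'$ for a word $\omega'$ of $\td\Omega^{s-1}$. As $\omega$ is reduced, it arises by splitting one entry of $\omega'$, and the other entries are unchanged. Therefore
$$ \sum_i\rho(\abs{\omega'_i})\le4(d+3)/L+66\rho\le r. $$
By Lemma~\ref{lem:fraction}, if such an $\omega'$ occurs in some $\Theta(c)$, then it is integral. So $\varphi(\delta\omega')=0$ for every non-integral word $\omega'$ of $\Theta(c)$. The same holds for the integral words by the choice of $\varphi$. Lemma~\ref{lem:Theta} now gives $\varphi\Theta(\delta c)=\varphi(\delta\Theta(c))=0$, as claimed.

On the other hand $\varphi\Theta(w_s^Mx(g))=\varphi(x)=1$. By Proposition~\ref{prop:model} there is a standard monomial $\mu$ with $\varphi\Theta(\mu)\ne0$ and $k-t\le2(M-j(\mu))-e(\mu)$. Some light word $\omega$ occurs in $\Theta(\mu)$. Lemma~\ref{lem:order}, with $i_0$ as above, gives
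\begin{align*}
k-t&\le\tfrac23\bigl(t-m(\omega)\bigr)-(s-1)+\tfrac43\bigl(\tfrac12m(\omega)+8L\rho\bigr)+2L\rho\\
&\le\tfrac23t-s+13L\rho.
\end{align*}
Thus $\abs{R_{alg}(x)}=n+k\le2n+\frac23t+13L\rho=3n-\frac13d+13L\rho$.
\end{proof}

In the next two proofs we put $\lambda=\log_2t$, and use that $n<t\le(3n+3)/2$ and $0\le d+3\le t$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $L$ be the least power of two such that
$$ L\ge\max\bigl(t^{0.999},\,5(d+3)/\lambda\bigr). $$
For large $n$ we have $16\le L\le t$, $r\ge0.999\lambda$ and $\rho\le\lambda-r+2\le0.0011\lambda$. Then
$$ 4(d+3)/L+66\rho\le0.8\lambda+0.08\lambda\le r, $$
so Theorem~\ref{thmC} applies. Its error term satisfies
$$ 13L\rho\le0.03\lambda\max\bigl(t^{0.999},\,5(d+3)/\lambda\bigr)\le0.03\lambda\,t^{0.999}+\tfrac16(d+3). $$
Hence $\abs{R_{alg}(x)}\le3n-\frac16d+\frac12+0.03\lambda\,t^{0.999}$. For large $n$ the last two terms have sum at most $\frac16n^{1-\varepsilon}$. Parts (1) and (2) follow, the latter because $d\ge-3$.
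\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $L$ be the least power of two with $L\ge5t/\lambda$. Then $\rho=O(\log\lambda)$, $r=\lambda-O(\log\lambda)$ and $4(d+3)/L\le0.8\lambda$. So Theorem~\ref{thmC} applies for large $n$, with $L\rho=O(t\log\lambda/\lambda)$. Finally, $3n-\frac13d=\frac83n+\frac23s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
The upper limit is at most $3$ by Theorem~\ref{thmA}. For the reverse inequality we use the classes $x=h_0^jh_m$ with $j=2^{m-1}-1$ and $m\ge3$. These are well known to be nonzero (see \cite[3.4]{Ravenel}), and they lie in stem $n=2^m-1$.

By (\ref{eq:cohomologous}) and (\ref{eq:order}), a nonzero class of internal degree $t$ has $k\ge t$. So $k(h_m)\ge2^m$. Likewise $R_{alg}(h_0^j)$ consists of nonzero classes of filtration $j$ in a positive stem, and the vanishing theorem gives $k(h_0^j)\ge2j-3$. By (\ref{eq:product}), $k(x)\ge2^m+2j-3=2n-3$. Thus $\abs{R_{alg}(x)}\ge3n-3$.
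\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Behrens \cite[Section 5]{Behrens} proves that the first nontrivial $H\FF_2$-filtered root invariant of $\alpha$ represents elements of $R_{alg}(x)$, for some $x\in\ext^{s,n+s}$ which detects $\alpha$. By their definition \cite[Section 3]{Behrens}, the later ones are carried by higher cells of $P_{-\infty}$, and so lie in lower stems. Apply Theorems~\ref{thmA} and~\ref{thmB} to $x$.
\end{proof}

\end{document}
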